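\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cf}[1]{\langle #1\rangle}

\begin{document}

\title[Embedding and classification of Novikov algebras]{A Higman embedding theorem and
the limits of classification for Novikov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, a finitely generated Novikov algebra with solvable
associated Lie algebra embeds in a finitely presented Novikov algebra if and only if it is
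recursively presented. We then show that no algorithm decides whether finitely many equations
and one inequation can be satisfied in a finite-dimensional Novikov algebra. This holds already
for nilpotent algebras and a single unknown. The isomorphism problem is undecidable for
finitely presented Novikov algebras with one generator, and also for the finitely presented
Novikov structures on one fixed computable Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

Novikov algebras are the pre-Lie algebras whose right multiplications commute. They were found
in the study of Hamiltonian operators \cite{GD} and of Poisson brackets of hydrodynamic type
\cite{BN}, and they give left-invariant affine structures on Lie groups. The commutator makes
every Novikov algebra into a Lie algebra. In finite dimension and characteristic zero this Lie
algebra is always solvable \cite{BU}.

Zelmanov \cite{ZEL} showed that the finite-dimensional simple Novikov algebras of
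characteristic zero are fields. Classification has since proceeded one dimension at a time.
Bai and Meng \cite{BM} treated dimension at most 3 over $\C$. Burde and de Graaf \cite{BG}
listed the Novikov structures on a given Lie algebra as orbits of its automorphism group,
deciding isomorphism by Gr\"obner bases, and so reached dimension 4 for nilpotent Lie algebras.
There are lists of nilpotent Novikov algebras in dimension 5 \cite{AKK}, and of those with one
generator in dimension 6 \cite{CKKK}. Behind this work lies the question whether Novikov
algebras can be described effectively in all dimensions at once. For the commutative ones there
is at least an algorithm deciding whether a finite-dimensional algebra with prescribed relations
and a prescribed nonzero element exists: by Krull's intersection theorem this is a question of
membership in a polynomial ideal. Bokut, Chen and Zhang \cite{BCZ} developed
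Gr\"obner--Shirshov bases for Novikov algebras. They solved the word problem for homogeneous
relations and left the general case open.

In this paper we show that finitely many Novikov relations can carry out arbitrary
computations, and that this is visible in finite dimension. Our first result is an analogue of
Higman's embedding theorem: \emph{a finitely generated Novikov algebra with solvable Lie algebra
embeds in a finitely presented Novikov algebra if and only if it is recursively presented}
(Theorem \ref{thm:higman}). By \cite{DIU} this covers the finitely generated members of every
proper subvariety of Novikov algebras. Our second result is that \emph{there is no algorithm
deciding whether some finite-dimensional Novikov algebra has an element $x$ with}
$$r_1(x)=\cdots=r_s(x)=0,\qquad w(x)\neq 0$$
(Theorem \ref{thm:fd} and Corollary \ref{cor:fd}). The $r_i$ can be fixed once and for all, and
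one may restrict to nilpotent algebras, or to algebras with nilpotent Lie algebra. The least
dimension of a solution has no computable bound. In particular the word problem of \cite{BCZ}
is unsolvable, and so is the isomorphism problem, already for one generator. Finally, we give an
infinite-dimensional Lie algebra on which the orbit problem of \cite{BG} is undecidable, although
all the algebras concerned are finitely presented and have solvable word problem
(Theorem \ref{thm:orbit}).

The models for the first result are the theorems of Higman \cite{HIG} for groups and Belyaev
\cite{BEL} for associative algebras. The models for the second are those of Gurevich \cite{GUR}
for finite semigroups and Slobodskoi \cite{SLO} for finite groups. The use of counter machines
and of inseparable sets for such purposes is classical, see \cite{KS}. The closest earlier
construction is due to Umirbaev \cite{UMI}, who simulated counter machines in commutative
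differential algebras. He needs two derivations, whereas a Novikov algebra provides only one.
We store each counter as the order of a derivative of its own variable, and use one further
variable to test for zero.

Section \ref{sec:diff} explains how to pass between Novikov algebras and differential algebras,
and Section \ref{sec:machine} describes the simulation. The embedding theorem is proved in
Section \ref{sec:solv}, by means of a Rees algebra. In Section \ref{sec:fd} we reduce the number
of generators to one, using an estimate for matrix coefficients of $\mathrm{SU}(2)$, and obtain
the results on finite-dimensional algebras. Section \ref{sec:lie} treats a fixed Lie algebra.

We remark that we do not know whether the embedding theorem holds without the assumption on the
Lie algebra. Also, our results put no obstacle in the way of a classification in any one fixed
dimension.

\section{Novikov algebras from differential algebras}\label{sec:diff}

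Throughout, $F$ is a field of characteristic $0$ and $\N=\{0,1,2,\ldots\}$. A Novikov algebra is
an $F$-algebra satisfying
\begin{align*}
a\circ(b\circ c)-(a\circ b)\circ c&=b\circ(a\circ c)-(b\circ a)\circ c,\\
(a\circ b)\circ c&=(a\circ c)\circ b.
\end{align*}
It is finitely presented if it is given by finitely many generators and relations within the
class of all Novikov algebras.

By a differential algebra we mean a commutative associative unital $F$-algebra $B$ with one
$F$-linear derivation $b\mapsto b'$. An element with $b'=0$ is called a constant. For
$\lambda\in B$ the product
$$a\circ b=ab'+\lambda ab$$
makes $B$ into a Novikov algebra (see \cite{GD}, \cite{XU}), which we denote by $N(B,\lambda)$.
Its Lie bracket $ab'-a'b$ does not depend on $\lambda$.

We write $F\{X\}$ for the polynomial ring in the derivatives $x^{(l)}$, $x\in X$, $l\geq 0$, and
$[S]$ for the differential ideal generated by a set $S$. A differential algebra is finitely
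presented if it has the form $F\{X\}/[S]$ with $X$ and $S$ finite. We give $x^{(l)}$ the
\emph{weight} $l-1$, and in this section and Section \ref{sec:solv} we denote the weight
components of a graded algebra by subscripts. The first part of the next theorem is due to
Dzhumadil'daev and L\"ofwall \cite{DL}. The second is due to Bokut, Chen and Zhang
\cite[Sections 3.2 and 4.2]{BCZ}, who use the opposite product.

\begin{thm}\label{thm:env}
The space $F\{X\}_{-1}$ with the product $a\circ b=ab'$ is the free Novikov algebra on $X$. For
$S\subset F\{X\}_{-1}$, the Novikov algebra with generators $X$ and relations $S$ is
$(F\{X\}/[S])_{-1}$.
\end{thm}

\begin{lem}\label{lem:fp}
Let $B$ be a finitely presented differential algebra containing an element $t$ with $t'=1$, and
let $\lambda\in B$. Then $N(B,\lambda)$ is finitely presented. If the data are defined over
$\Q$, a presentation can be computed from them.
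\end{lem}

\begin{proof}
Let $V=B[e,e^{-1}]$, where $B$ has weight $0$ and $e$ has weight $-1$. Define a derivation $d$
of $V$ by $db=e^{-1}b'$ for $b\in B$ and $de=\lambda$. It raises weights by one, and
$(ea)\,d(eb)=e(ab'+\lambda ab)$. So $V_{-1}\cong N(B,\lambda)$.

Let $Y$ be a finite set of generators of $B$ containing $1$ and $t$. The differential algebra
$(V,d)$ is finitely presented. It has generators $Y,e,e^{-1}$, and its relations are
$ee^{-1}=1$, $de=\lambda$ and those of $B$, all written with $ed$ for the derivation of $B$.
From $d^2(ea)=e^{-1}(a'+\lambda a)'$ we get
$$2e^{-1}=d^2(et^2)-2t\,d^2(et)+t^2d^2(e).$$
Put $X=\{et^iy : y\in Y,\ 0\leq i\leq 2\}\subset V_{-1}$. Multiplying the last equation by $ey$
shows that the differential subalgebra generated by $X$ contains $Y$. By the same equation it
then contains $e^{-1}$, so it is $V$. Hence $V=F\{X\}/[r_1,\ldots,r_p]$, with the $r_j$
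homogeneous in weight. They can be computed by Tietze transformations.

Choose $\bar e\in F\{X\}_1$ mapping to $e^{-1}$. Let $S$ consist of the elements
$x(e\bar e-1)$ for $x\in X$ and of the $r_j$, each multiplied by a power of $e$ or $\bar e$ so
as to have weight $-1$. Put $U=F\{X\}/[S]$. In $U[e^{-1}]$ we have $\bar e=e^{-1}$ and $r_j=0$.
Thus $U[e^{-1}]=V$, and $U_{-1}\to V_{-1}$ is surjective. Every monomial of weight $-1$ has a
factor in $X$, so $e\bar e$ acts as the identity on $U_{-1}$. Therefore the map is also
injective. Now apply Theorem \ref{thm:env}.
\end{proof}

For one generator, the description of the free algebra can be restated as follows.

\begin{lem}\label{lem:one}
The algebra $N(F\{y\},y)$ is the free Novikov algebra on the generator $1$. Its ideals are the
differential ideals of $F\{y\}$.
\end{lem}

\begin{proof}
The ring $F\{x\}_0$ is the polynomial ring in the elements $v_l=x^lx^{(l+1)}$, $l\geq 0$. Its
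derivation $\delta(a)=xa'$ satisfies $\delta v_l=v_{l+1}+lv_0v_l$. Hence $y\mapsto v_0=x'$
defines an isomorphism $F\{y\}\to (F\{x\}_0,\delta)$. Multiplication by $x$ is a bijection
$F\{x\}_0\to F\{x\}_{-1}$, and $(xa)(xb)'=xa(\delta b+x'b)$. This proves the first statement.

Differential ideals are clearly ideals. Conversely, let $I$ be an ideal and $a\in I$. Then
$a\circ 1=ya$ and $1\circ a-a\circ 1=a'$ lie in $I$. So the elements $b$ with $bI\subset I$ form
a differential subalgebra containing $y$, and $I$ is a differential ideal.
\end{proof}

\begin{ex}
Let $a\in F$. The quotient of $F\{y\}$ by $[y^2-ay',\,yy',\,y'']$ has basis $e_1=1$, $e_2=y$,
$e_3=y'$. The nonzero Novikov products are
$$e_1\circ e_1=e_2,\qquad e_1\circ e_2=(a+1)e_3,\qquad e_2\circ e_1=ae_3.$$
This is the algebra $N_1^{\g_3}(a)$ of \cite{BG}.
\end{ex}

\section{Differential algebras from counter machines}\label{sec:machine}

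A counter machine has $k$ counters and a finite set $Q$ of states, some of which are terminal.
A configuration is a pair $(i;\mm)$ with $i\in Q$ and $\mm=(m_1,\ldots,m_k)\in\N^k$. Each
non-terminal state $i$ carries one instruction, of one of two kinds:
\begin{enumerate}
\item add 1 to counter $j$ and go to state $l$;
\item if counter $j$ is positive, subtract 1 from it and go to state $l$; otherwise go to state
$l_0$.
\end{enumerate}
Such machines compute all partial recursive functions, and can be made to clear their auxiliary
counters before they stop \cite{MIN}. We omit trailing zeros from configurations, so $(i;n)$
means $(i;n,0,\ldots,0)$. The standard basis of $\Z^k$ is $\ee_1,\ldots,\ee_k$.

Let $B$ be a differential algebra, and put
$$P=B\{u,x_1,\ldots,x_k\}[\,q_i : i\in Q\,],\qquad q_i'=0.$$
This ring is multigraded by the degree in $u$, the degree in each $x_j$, and the total degree in
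the $q_i$; a derivative counts like the variable itself. Let $P^*$ be the component in which all
these degrees are $1$. We write
$$x^{(\mm)}=x_1^{(m_1)}\cdots x_k^{(m_k)},\qquad \cf{i;\mm}=u\,q_i\,x^{(\mm)}\in P^*.$$
Table \ref{tab:rel} lists four types of multihomogeneous elements $r\in P$, where $b,c_i\in B$
and $J\subset\{1,\ldots,k\}$. Next to each is a system of equations for a function $\psi$ on the
configurations.

\begin{table}[ht]
\caption{Relations and their equations.}\label{tab:rel}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}
\hline
type & $r$ & equations, for all $\mm\in\N^k$\\
\hline
I & $q_i$ & $\psi(i;\mm)=0$\\
II & $q_ix_j-q_lx_j'$ & $\psi(i;\mm)=\psi(l;\mm+\ee_j)$\\
III & $q_ix_j-bq_lx_j$ &
$\psi(i;\mm)=\sum_{a=0}^{m_j}\binom{m_j}{a}b^{(a)}\psi(l;\mm-a\ee_j)$\\
IV & $u\prod_{j\in J}x_j\sum_ic_iq_i$ &
$\sum_ic_i\psi(i;\mm)=0$ if $m_j=0$ for all $j\in J$\\
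\hline
\end{tabular}
\end{table}

A differential $B$-module is a $B$-module with an additive map $v\mapsto v'$ such that
$(bv)'=b'v+bv'$.

\begin{lem}\label{lem:sim}
\begin{enumerate}
\item[(a)] For each $r$ in Table \ref{tab:rel}, the function $(i;\mm)\mapsto\cf{i;\mm}$
satisfies the equations of $r$ modulo $[r]$.
\item[(b)] Let $\psi$ be any function from the configurations to a differential $B$-module $V$.
There is a $B$-linear map $\phi:P^*\to V$, commuting with the derivation, such that
$\phi\cf{i;\mm}=\psi(i;\mm)$. If $\psi$ satisfies the equations of $r$, then $\phi$ vanishes on
$P^*\cap[r]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), differentiate $r$ exactly $m_j$ times if it has type II or III, and not at all
otherwise. Then multiply by the missing factors.

For (b), let $L$ be the free $B$-module spanned by the $q_ix^{(\mm)}$. It is stable under the
derivation. We view $\psi$ as a $B$-linear map $L\to V$. We have $P^*=\bigoplus_lu^{(l)}L$, and
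$(uf)^{(l)}$ equals $u^{(l)}f$ plus terms with lower derivatives of $u$. So every element of
$P^*$ is uniquely of the form $\sum_l(uf_l)^{(l)}$ with $f_l\in L$. Set
$$\phi\Big(\sum_l(uf_l)^{(l)}\Big)=\sum_l\psi(f_l)^{(l)}.$$
This commutes with the derivation and is $B$-linear on $uL$. If $\phi(bg)=b\phi(g)$ for all
$b\in B$, then $\phi(bg')=\phi(bg)'-\phi(b'g)=b\phi(g')$. Hence $\phi$ is $B$-linear.

Let $r$ have type I, II or III. Its equations say that $\psi$ vanishes on $L_r=L\cap[r]$. As
$L_r$ is stable under the derivation,
$$P^*\cap[r]=\sum_lu^{(l)}L_r=\sum_l(uL_r)^{(l)},$$
and $\phi$ vanishes on this space. Let $r$ have type IV. Then $P^*\cap[r]$ is spanned by the
$r^{(l)}g$, with $g$ of the complementary multidegree. By the Leibniz rule it is also spanned by
the $(rg)^{(l)}$. The equations of $r$ say that $\phi(rg)=0$ for all such $g$.
\end{proof}

We define the \emph{relations of the machine} as follows. An instruction of the first kind gives
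$q_ix_j-q_lx_j'$. An instruction of the second kind gives
$$q_lx_j-q_ix_j'\qquad\text{and}\qquad ux_j(q_i-q_{l_0}).$$
Their equations say exactly that $\psi$ has the same value on every non-terminal configuration
and on its successor.

\begin{ex}
Let $k=1$. The relation $x_1(q_1-q_2)$ identifies $\cf{1;m}$ with $\cf{2;m}$ for all $m$,
because it can be differentiated. By Lemma \ref{lem:sim}, the relation $ux_1(q_1-q_2)$
identifies them only for $m=0$. This is the purpose of the variable $u$.
\end{ex}

\section{Novikov algebras with a solvable Lie algebra}\label{sec:solv}

We call a Novikov algebra, or a differential algebra, \emph{recursively presented} if it has
finitely many generators and a recursively enumerable set of defining relations whose
coefficients lie in a finitely generated subring $\Lambda$ of $F$. Elements of $\Lambda$ are
written as integer polynomials in its generators. Equality of such expressions is recursively
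enumerable, by Hilbert's basis theorem.

We first show that a recursively enumerable set of relations can be imposed after
multiplication by a constant of square zero.

\begin{lem}\label{lem:eps}
Let $B$ be a finitely presented differential algebra, and $b_1,\ldots,b_p\in B$. Let $K$ be the
differential ideal generated by the elements $f(b_1,\ldots,b_p)$, where $f$ runs through a
recursively enumerable subset $\Sigma$ of $\Z\{y_1,\ldots,y_p\}$. Let
$\eps_1,\ldots,\eps_n\in B$ be constants with $\eps_i^2=0$. Then there is a homomorphism from $B$
to a finitely presented differential algebra whose kernel is $\eps_1K+\cdots+\eps_nK$.
\end{lem}

\begin{proof}
First let $n=1$, and write $\eps=\eps_1$ and $\bar B=B/\eps K$. We construct a finitely
presented differential algebra $\widetilde B$, a homomorphism $B\to\widetilde B$ that kills
$\eps K$, and a $B$-linear map $\rho:\widetilde B\to\bar B$ with $\rho(1)=1$.

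Put $y_0=-1$ and $b_0=-1$. For $m\geq1$ let $\alpha,\beta,\gamma$ be the exponents of $2,3,5$ in
$m$, and let $\nu\in\{0,\ldots,p\}$ be the exponent of $7$ reduced modulo $p+1$. Define
$$f_0=1,\qquad f_m=f_\alpha+y_\nu^{(\gamma)}f_\beta .$$
The set of all $f_m$ contains $1$, and it is closed under subtraction and under multiplication
by each $y_\nu^{(\gamma)}$. So it is all of $\Z\{y_1,\ldots,y_p\}$. Put
$g_m=f_m(b_1,\ldots,b_p)$.

Take a machine with $k\geq2$ counters, with terminal states $o,e,t_0,\ldots,t_p$, and with
non-terminal states $s_1,\ldots,s_4$ (among others) that behave as follows.
\begin{itemize}
\item From $(s_1;m)$ it reaches $(e;\alpha)$ if $m\geq1$, and $(e;0)$ if $m=0$.
\item From $(s_2;m)$ it reaches $(t_\nu;\beta,\gamma)$ if $m\geq1$, and $(o;0)$ if $m=0$.
\item From $(s_3;m)$ it reaches $(e;m)$ if $f_m\in\Sigma$, and otherwise runs forever.
\item The instruction of $s_4$ is: if counter 2 is positive, subtract 1 and go to $o$; otherwise
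go to $e$.
\end{itemize}
Let $\widetilde B$ be the quotient of $P$ by the differential ideal generated by the relations
of the machine, the elements
\begin{equation}\label{eq:extra}
\begin{gathered}
q_o,\qquad q_{t_\nu}x_2-b_\nu q_{s_4}x_2\quad(0\leq\nu\leq p),\\
ux_2\cdots x_k(q_e-q_{s_1}-q_{s_2}),\qquad ux_2\cdots x_k\,q_{s_3},
\end{gathered}
\end{equation}
and the element $\cf{e;0}-\eps$. By Lemma \ref{lem:sim}(a) we have
$\cf{t_\nu;\beta,\gamma}=b_\nu^{(\gamma)}\cf{e;\beta}$ in $\widetilde B$. So for $m\geq1$,
$$\cf{e;m}=\cf{s_1;m}+\cf{s_2;m}=\cf{e;\alpha}+b_\nu^{(\gamma)}\cf{e;\beta}.$$
By induction $\cf{e;m}=\eps g_m$. If $f_m\in\Sigma$, this equals $\cf{s_3;m}=0$. Since $\eps$ is
a constant, $\eps K$ maps to zero in $\widetilde B$.

Now define a function $\psi$ with values in $V=\eps\bar B$. On terminal configurations put
$$\psi(o;\mm)=0,\qquad\psi(e;\mm)=\eps g_{m_1},\qquad
\psi(t_\nu;\mm)=\eps b_\nu^{(m_2)}g_{m_1}.$$
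Any other configuration gets the value of the terminal configuration to which it leads, or $0$
if there is none. Then $\psi$ satisfies the equations of the machine. It satisfies those of
(\ref{eq:extra}) too: $\psi(s_4;\mm)$ is $\eps g_{m_1}$ for $m_2=0$ and is $0$ otherwise, the
$g_m$ obey the recursion above, and $\eps g_m=0$ in $\bar B$ when $f_m\in\Sigma$.

Let $\phi:P^*\to V$ be given by Lemma \ref{lem:sim}(b). Define $\rho:P\to\bar B$ to be the
projection on $B$, to be $\phi$ on $P^*$, and to be zero on the other components. It is
$B$-linear and commutes with the derivation. It kills the differential ideal generated by the
multihomogeneous relations. To see that it kills $[\cf{e;0}-\eps]$, it suffices by the Leibniz
rule to check that
$$\rho(\cf{e;0}h)=\rho(\eps h)$$
for multihomogeneous $h\in P$. For $h\in B$ both sides are $\eps h$. For $h\in P^*$ the left side
is zero by its multidegree, and the right side lies in $\eps V=0$. For all other $h$ both sides
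are zero by their multidegrees. So $\rho$ factors through $\widetilde B$, as required.

For general $n$ we use induction, with the existence of $\rho$ as part of the claim. Put
$K_1=\sum_{i<n}\eps_iK$, and suppose that $B\to\widetilde B$ and $\rho:\widetilde B\to B/K_1$
have been found. Apply the case $n=1$ to $\widetilde B$, $K\widetilde B$ and $\eps_n$. This gives
a finitely presented algebra with a $\widetilde B$-linear map to
$\widetilde B/\eps_nK\widetilde B$. We compose it with the map
$\widetilde B/\eps_nK\widetilde B\to B/(K_1+\eps_nK)$ induced by $\rho$. The composite is
$B$-linear and sends $1$ to $1$, so the kernel is exactly $K_1+\eps_nK$.
\end{proof}

The next step is to make all relations divisible by such constants.

\begin{lem}\label{lem:rees}
Let $A$ be a recursively presented differential algebra. Suppose that $A$ has a nilpotent
differential ideal $G$ such that $A/G$ is finitely presented. Then $A$ embeds in a finitely
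presented differential algebra.
\end{lem}

\begin{proof}
Let $G^n=0$, and let $A=F\{X\}/[S]$ be a recursive presentation over $\Lambda$. The preimage of
$G$ in $F\{X\}$ is a finitely generated differential ideal $[g_1,\ldots,g_r]$ containing $S$. We
enlarge $\Lambda$ so that it contains the coefficients of the $g_j$. Put
$$E=F[\eps_1,\ldots,\eps_n]/(\eps_1^2,\ldots,\eps_n^2),\qquad\eps=\eps_1+\cdots+\eps_n,$$
with the zero derivation, and
$$B=E\{X,z_1,\ldots,z_r\}/[\,g_j-\eps z_j : 1\leq j\leq r\,].$$
Consider the finite families $c_{jl}\in\Lambda\{X\}$ for which $\sum c_{jl}g_j^{(l)}$ is a
$\Lambda$-multiple of an element of $S$. They form a recursively enumerable set. By linear
algebra over the fraction field of $\Lambda$, each element of $S$ is obtained in this way up to
a nonzero scalar. Let $K\subset B$ be the differential ideal generated by the corresponding
elements $\sum c_{jl}z_j^{(l)}$. By Lemma \ref{lem:eps}, with the generators of $\Lambda$ among
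the $b_i$, the algebra $\bar B=B/\sum_i\eps_iK$ embeds in a finitely presented differential
algebra. Since $\sum c_{jl}g_j^{(l)}=\eps\sum c_{jl}z_j^{(l)}$ in $B$, we have a homomorphism
$A\to\bar B$. It remains to show that it is injective.

Let $\tau$ be a new constant, and consider the extended Rees algebra
$$R=\bigoplus_{i\in\Z}G^i\tau^{-i}\subset A[\tau,\tau^{-1}],$$
where $G^i=A$ for $i\leq0$. Make $E$ an $F[\tau]$-algebra by $\tau\mapsto\eps$. Then
$z_j\mapsto g_j\tau^{-1}$ defines a differential homomorphism $B\to R\otimes_{F[\tau]}E$. It
kills $K$, because $S$ vanishes in $A$. So it suffices to prove that
$A\to R\otimes_{F[\tau]}E$ is injective.

We have $\eps^n=n!\,\eps_1\cdots\eps_n\neq0$, so $F[\eps]\cong F[\tau]/(\tau^{n+1})$. This ring
is injective as a module over itself, hence it is a direct summand of the $F[\tau]$-module $E$.
Therefore $R/\tau^{n+1}R$ embeds in $R\otimes_{F[\tau]}E$. The part of $R/\tau^{n+1}R$ of degree
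$0$ in $\tau$ is $A/G^{n+1}=A$.
\end{proof}

We need the following result of Dotsenko, Ismailov and Umirbaev \cite[Section 4.2]{DIU}. Write
$(a,b,c)=(a\circ b)\circ c-a\circ(b\circ c)$. If a Novikov algebra of characteristic $0$ has a
solvable Lie algebra, then for some $p$ it satisfies the identity
\begin{equation}\label{eq:diu}
(\cdots((a,b_1,c_1),b_2,c_2)\cdots,b_p,c_p)=0.
\end{equation}

\begin{thm}\label{thm:higman}
Let $N$ be a finitely generated Novikov algebra over $F$ whose associated Lie algebra is
solvable. Then $N$ embeds in a finitely presented Novikov algebra if and only if $N$ is
recursively presented.
\end{thm}

\begin{proof}
Suppose that $N$ is generated by elements $a_1,\ldots,a_n$ of a finitely presented algebra. Let
$\Lambda$ be generated by the coefficients of the defining relations and of the $a_i$. Consider
the Novikov polynomials $f$ over $\Lambda$ such that $f(a_1,\ldots,a_n)$ lies in the ideal
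generated over $\Lambda$ by the defining relations. They form a recursively enumerable set, and
they span the ideal of relations of $N$ over $F$.

Conversely, let $N$ have a recursive presentation with generators $X$ and relations $S$, and put
$U=F\{X\}/[S]$. Then $N=U_{-1}$ by Theorem \ref{thm:env}. Let $G\subset U$ be the ideal generated
by all $x^{(l)}$ with $x\in X$ and $l\geq2$. It is a graded differential ideal. The differential
algebra $U/G$ is finitely presented, since it is a quotient of the Noetherian ring
$F\{X\}/[\,x'':x\in X\,]$.

Let $W$ be the ideal of $U_0$ generated by the $bc''$ with $b,c\in N$. In $U$ we have
$(a,b,c)=-abc''$, so (\ref{eq:diu}) gives $W^pN=0$. We claim that
\begin{equation}\label{eq:block}
x^{(l)}b_1\cdots b_{l-1}\in W\qquad\text{for }l\geq2\text{ and }x,b_1,\ldots,b_{l-1}\in X.
\end{equation}
This is clear for $l=2$. For $l\geq3$ put $c=x^{(l-2)}b_1\cdots b_{l-2}\in N$. Then
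$b_{l-1}c''\in W$ is the monomial in (\ref{eq:block}) plus other monomials of weight $0$. Each of
these contains a derivative of some order $j$ with $2\leq j<l$. By its weight it also has at
least $j-1$ factors in $X$, so it lies in $W$ by induction. This proves the claim.

In the same way, a monomial of weight $-1$ that contains at least $p$ derivatives of order
$\geq2$ is a product of $p$ monomials as in (\ref{eq:block}) and a monomial of weight $-1$. Hence
$(G^p)_{-1}\subset W^pN=0$. So $N$ embeds in $N(A,0)$, where $A=U/G^p$. By Lemma \ref{lem:rees},
$A$ embeds in a finitely presented differential algebra $B$. Adjoin a variable $t$ with $t'=1$.
Then $N$ embeds in $N(B[t],0)$, which is finitely presented by Lemma \ref{lem:fp}.
\end{proof}

\begin{ex}
Let $\Omega\subset\N$ be recursively enumerable. Let $B$ be the quotient of $F\{x,y\}$ by the
differential ideal generated by all monomials of degree 3 and the $xy^{(n+1)}$ with
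$n\in\Omega$. The subalgebra $N$ of $N(B,0)$ generated by $1,x,y$ is recursively presented, and
its Lie algebra has derived length at most 3. So $N$ embeds in a finitely presented Novikov
algebra. The elements $(xy^{(n)})^{(l)}$ are linearly independent in $F\{x,y\}$. Hence
$x\circ(1\circ(\cdots(1\circ y)\cdots))$, with $n$ factors $1$, vanishes in $N$ exactly when
$n\in\Omega$.
\end{ex}

\section{Novikov algebras of finite dimension with one generator}\label{sec:fd}

We want to replace the variables $u,x_j,q_i$ by differential polynomials in one variable $y$. We
use Hirota's bilinear derivatives \cite{HIR},
$$h_M=\sum_{l=0}^M(-1)^l\binom Ml y^{(l)}y^{(M-l)},\qquad M\text{ even}.$$
Any two elements of $\Q\{y\}$ satisfy a differential relation. But we will see that in any given
range of degrees the $h_M$ with $M$ large behave like independent variables.

Let $E_n=\Q[\xi_1,\ldots,\xi_n]$, with the inner product $(f,g)=(f(\partial/\partial\xi)g)(0)$.
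This product is invariant under orthogonal changes of variables, and distinct monomials are
orthogonal. So for $s\neq t$ the space $E_n$ is the orthogonal direct sum of the spaces
$$(\xi_s-\xi_t)^M\,\Q[\,\xi_s+\xi_t,\ \xi_l\ (l\neq s,t)\,],\qquad M\geq0.$$
We denote the corresponding orthogonal projections by $\pi_{st}^M$.

\begin{lem}\label{lem:angle}
For every $\eta>0$ there is an $M_0$ such that $\|\pi_{12}^M\pi_{13}^{L}\|\leq\eta$ for all
$M\geq M_0$, $L\geq0$ and $n\geq3$.
\end{lem}

\begin{proof}
Extend the scalars to $\C$, and the inner product to a Hermitian one. The forms $\xi_1-\xi_2$ and
$\xi_1-\xi_3$ span a plane $H$ and make an angle $\pi/3$. The polynomial ring is the tensor
product of the inner product spaces $\mathrm{Sym}(H)$ and $\mathrm{Sym}(H^\perp)$, and both
projections act on the first factor only. So it suffices to work in $V=\mathrm{Sym}^m(H)$ with
$m\geq M,L$. This is the irreducible unitary representation of $\mathrm{SU}(2)$ of dimension
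$m+1$. Use a real orthonormal basis of $H$ starting with a multiple of $\xi_1-\xi_2$. Then the
two projections have rank one, with images spanned by $v$ and $gw$, where $v,w$ are unit weight
vectors and $g$ is a rotation by $\pi/3$. We have to show that $|(gw,v)|\to0$ as $m\to\infty$,
uniformly in $v$ and $w$.

We have $V\otimes\overline V=\bigoplus_{l=0}^mV_l$, with $V_l$ irreducible of dimension $2l+1$.
Let $e_l\in V_l$ be a unit vector of weight zero. Then $v\otimes\bar v=\sum c_le_l$ and
$w\otimes\bar w=\sum d_le_l$, with $\sum|c_l|^2=\sum|d_l|^2=1$. The number $p_l=(ge_l,e_l)$ is
the value of the $l$-th Legendre polynomial at $\cos(2\pi/3)$. So $|p_l|\leq1$ and $p_l\to0$.
Schur orthogonality gives
$$\sum_l\frac{|c_l|^4}{2l+1}=\int_{\mathrm{SU}(2)}|(hv,v)|^4\,dh
\leq\int_{\mathrm{SU}(2)}|(hv,v)|^2\,dh=\frac1{m+1}.$$
Hence for every $l_0$,
$$|(gw,v)|^2=\sum_ld_l\bar c_lp_l\leq
\sum_{l<l_0}\Big(\frac{2l+1}{m+1}\Big)^{1/4}+\sup_{l\geq l_0}|p_l|.$$
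Now choose first $l_0$ and then $m$ large.
\end{proof}

Sharper bounds for these matrix coefficients are due to Haagerup and Schlichtkrull \cite{HS}.
In the rest of this section, subscripts on rings of differential polynomials denote the degree.
The \emph{order} of a monomial $y^{(l_1)}\cdots y^{(l_n)}$ is $l_1+\cdots+l_n$.

\begin{lem}\label{lem:hirota}
Let $r,d\geq1$, $Z=\Q\{z_1,\ldots,z_r\}$ and $Y=\Q\{y\}$. Let $M_1,\ldots,M_r$ be distinct and
sufficiently large even numbers, and define a differential homomorphism $\iota:Z\to Y$ by
$\iota(z_j)=h_{M_j}$. Then there are subspaces $C_b\subset Y_b$, graded by order and with
$C_0=\Q$, such that
$$\bigoplus_{2a+b=n}Z_a\otimes C_b\longrightarrow Y_n,\qquad f\otimes c\mapsto\iota(f)c,$$
is bijective for all $n\leq2d$.
\end{lem}

\begin{proof}
Define $\sigma:E_n\to Y_n$ by
$\xi_1^{l_1}\cdots\xi_n^{l_n}\mapsto y^{(l_1)}\cdots y^{(l_n)}$. It is invariant under the
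symmetric group $\mathfrak S_n$, and bijective on the symmetric polynomials. For $n=2$ we have
\begin{equation}\label{eq:symbol}
\sigma\big((\xi_1-\xi_2)^{M_j}(\xi_1+\xi_2)^l\big)=\iota(z_j^{(l)}).
\end{equation}
By an edge $e$ we mean a two-element subset $\{s,t\}$ of $\{1,\ldots,n\}$ together with a colour
$j\in\{1,\ldots,r\}$. We put $\pi_e=\pi_{st}^{M_j}$. Let $\widehat C_n$ be the space of symmetric
polynomials killed by all $\pi_e$, and let $C_n=\sigma(\widehat C_n)$. The sum of the images of
the $\pi_e$ is $\mathfrak S_n$-stable, and so is its orthogonal complement
$\bigcap_e\ker\pi_e$. By (\ref{eq:symbol}) we get $Y_n=C_n+\iota(Z_1)Y_{n-2}$. Surjectivity
follows by induction on $n$.

A matching is a set $\mu$ of pairwise disjoint edges, possibly empty. Let $W_\mu$ be the space of
all $f\in E_n$ such that $\pi_ef=f$ for $e\in\mu$, and $\pi_ef=0$ for every edge $e$ disjoint
from all edges of $\mu$. We claim that the sum of the $W_\mu$ is direct. Choose $\eta$ such that
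$1/\eta$ exceeds the number of matchings for $n=2d$, and let all $M_j$ be at least the $M_0$ of
Lemma \ref{lem:angle}. Let $f\in W_\mu$ and $g\in W_\nu$ with $\mu\neq\nu$. We may assume that
there is an edge $e\in\mu\setminus\nu$. If $e$ is disjoint from all edges of $\nu$, or differs
from one of them only in colour, then $\pi_eg=0$ and so $(f,g)=0$. Otherwise $e$ shares exactly
one vertex with some $e'\in\nu$, and
$$|(f,g)|=|(f,\pi_e\pi_{e'}g)|\leq\eta\,\|f\|\,\|g\|.$$
If now $\sum f_\mu=0$ with $f_\mu\in W_\mu$, then taking the inner product with a summand of
largest norm shows that this summand is zero. This proves the claim.

Identify $Z_1$ with a subspace of $E_2$ as in (\ref{eq:symbol}), $Z_a$ with the symmetric tensors
in $Z_1^{\otimes a}$, and $C_b$ with $\widehat C_b$. This embeds $Z_a\otimes C_b$ in
$E_2^{\otimes a}\otimes E_b=E_n$, and the map of the lemma becomes $\sigma$. An element $f_a$ of
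this subspace is invariant under the stabilizer $G_a\subset\mathfrak S_n$ of the set of pairs
$\{1,2\},\ldots,\{2a-1,2a\}$. It lies in the sum of those $W_\mu$ for which $\mu$ consists of
these pairs, in any colours. If $\sigma(\sum_af_a)=0$, then symmetrization gives
$$\sum_a|G_a|\sum_{g\in\mathfrak S_n/G_a}gf_a=0.$$
Different terms of this sum belong to different sets of pairs. By the claim, all $f_a$ are zero.
\end{proof}

For a Novikov algebra $N$ let $N^h$ be the span of all products of at least $h$ elements, with
any bracketing. We say that $N$ is nilpotent if $N^h=0$ for some $h$. Its Lie algebra is then
nilpotent as well.

\begin{thm}\label{thm:fd}
Let $\Omega_0,\Omega_1\subset\N$ be disjoint recursively enumerable sets. There are Novikov
polynomials $r_1,\ldots,r_s$ and a computable sequence of Novikov polynomials $w_n$, all in one
variable and with rational coefficients, with the following property. Let $N$ be the Novikov
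algebra over $F$ with one generator and relations $r_1,\ldots,r_s$.
\begin{enumerate}
\item[(a)] If $n\in\Omega_0$, then $w_n=0$ in $N$.
\item[(b)] If $n\in\Omega_1$, then $w_n$ is nonzero in a finite-dimensional nilpotent quotient
of $N$.
\end{enumerate}
\end{thm}

\begin{proof}
By extension of scalars we may assume that $F=\Q$. Take a machine with terminal states $0,1$ and
a start state $2$. From $(2;n)$ it is to reach the state $i$ if $n\in\Omega_i$, and otherwise to
run forever. Add a counter that is increased after each of the original instructions and is
never decreased. Then the length of a computation is bounded in terms of its last
configuration. So only finitely many configurations lead to any given one.

Let $Z$ be the ring of differential polynomials over $\Q$ in $u$, the $x_j$ and the $q_i$. Let
$I$ be the differential ideal generated by all $q_i'$, by $q_0$, and by the relations of the
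machine. It is homogeneous with respect to the degree. Put $d=k+2$ and $v_n=\cf{2;n}\in Z_d$.
Choose $\iota:Z\to Y$ as in Lemma \ref{lem:hirota}. Then $J=\iota(I)Y$ is a finitely generated
differential ideal. Put
$$N=N(Y/J,y),\qquad w_n=\iota(v_n).$$
By Lemma \ref{lem:one}, $N$ is finitely presented with one generator. Elements of $Y$ can be
rewritten as Novikov polynomials in this generator by linear algebra. If $n\in\Omega_0$, then
$v_n\in I$ by Lemma \ref{lem:sim}(a). This proves (a).

Let $n\in\Omega_1$. Let $\psi$ be $1$ on the configurations that lead to the same terminal
configuration as $(2;n)$, and $0$ on all others. It has finite support, and it satisfies the
equations of the machine and of $q_0$. Apply Lemma \ref{lem:sim}(b) with $B=V=\Q$, and compose
$\phi$ with the projections $Z\to P\to P^*$. We get a linear form $\phi$ on $Z$ with $\phi(I)=0$
and $\phi(v_n)=1$. As $\phi$ kills derivatives, we have
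$$\phi\big(u^{(l)}q_ix^{(\mm)}\big)=(-1)^l\phi\big(uq_i\,(x^{(\mm)})^{(l)}\big).$$
Hence $\phi$ vanishes on all but finitely many monomials.

Let $\rho:Y_{2d}\to Z_d\otimes C_0=Z_d$ be the projection given by Lemma \ref{lem:hirota}. By
that lemma $J_{2d}$ corresponds to $\bigoplus_aI_a\otimes C_{2d-2a}$, so
$\rho(J_{2d})\subset I_d$. Let $\Phi$ be the linear form on $Y$ that equals $\phi\rho$ on
$Y_{2d}$ and vanishes in the other degrees. Then $\Phi(J)=0$ and $\Phi(w_n)=1$. If $z_j^{(l)}$ is
given the order $M_j+l$, then $\rho$ preserves the order. So $\Phi$ also vanishes on all but
finitely many monomials.

Let $Y(h)$ be the span of the monomials whose degree and order add up to at least $h$. This is a
differential ideal of finite codimension, and it contains every Novikov product of more than $h$
elements. For large $h$ we have $\Phi(J+Y(h))=0$. Then $N(Y/(J+Y(h)),y)$ is the quotient required
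in (b).
\end{proof}

From now on we take $\Omega_0$ and $\Omega_1$ to be recursively inseparable: no recursive set
contains $\Omega_1$ and is disjoint from $\Omega_0$. For example, let $\Omega_i$ be the set of
$n$ such that the $n$-th Turing machine returns $i$ on input $n$.

\begin{cor}\label{cor:fd}
With the notation of Theorem \ref{thm:fd}, consider the system
\begin{equation}\label{eq:system}
r_1(x)=\cdots=r_s(x)=0,\qquad w_n(x)\neq0.
\end{equation}
\begin{enumerate}
\item[(a)] Let $\mathcal C$ be any class of Novikov algebras over $F$ that contains the
finite-dimensional nilpotent ones with one generator. No algorithm decides, given $n$, whether
(\ref{eq:system}) has a solution in some member of $\mathcal C$. In particular $N$ has unsolvable
word problem.
\item[(b)] On the set of $n$ for which (\ref{eq:system}) has a solution in a finite-dimensional
Novikov algebra, the least dimension of such an algebra is not bounded by any total recursive
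function of $n$.
\item[(c)] No algorithm decides, given $n$, whether $N/(w_n)\cong N$. No algorithm decides
whether these two algebras have the same finite-dimensional quotients.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), the set of $n$ for which there is a solution contains $\Omega_1$ and is disjoint from
$\Omega_0$. For the word problem, take the class of all Novikov algebras.

Suppose that $D(n)$ is a recursive bound in (b). In a fixed dimension, the Novikov identities and
(\ref{eq:system}) are polynomial conditions over $\Q$ on the structure constants and the
coordinates of $x$. Gr\"obner bases decide whether they can be met over the algebraic closure
$\bar F$. So the set of $n$ with a solution of dimension at most $D(n)$ over $\bar F$ is
recursive. It separates $\Omega_1$ from $\Omega_0$, which is impossible.

For (c), the two algebras are equal if $n\in\Omega_0$. If $n\in\Omega_1$, then $w_n\notin N^h$
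for some $h$. The algebra $N/N^h$ is finite-dimensional. Every quotient $A$ of $N/(w_n)$ with
$A^h=0$ has smaller dimension. So $N/N^h$ is not isomorphic to a quotient of $N/(w_n)$, and
inseparability applies again.
\end{proof}

\section{Novikov algebras with given Lie algebra}\label{sec:lie}

As in \cite{BG}, let $T(\g)$ be the set of Novikov products on a Lie algebra $\g$ whose
commutator is the bracket of $\g$. Two of them give isomorphic algebras exactly when they lie in
one $\Aut(\g)$-orbit. For finite-dimensional $\g$ over $\C$ this is tested in \cite{BG} by a
Gr\"obner basis computation. We show that there is no such test once finite dimension is relaxed
to finite presentation, even if all products can be computed.

\begin{thm}\label{thm:orbit}
There are a Lie algebra $\g$ over $F$ and products $\theta,\theta_0,\theta_1,\ldots\in T(\g)$
with the following properties.
\begin{enumerate}
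\item[(a)] In a suitable countable basis of $\g$, the products of basis elements have rational
coordinates and can be computed, uniformly in $n$.
\item[(b)] The corresponding Novikov algebras are finitely presented, and presentations can be
computed from $n$.
\item[(c)] The set of $n$ for which $\theta_n$ lies in the $\Aut(\g)$-orbit of $\theta$ is not
recursive.
\end{enumerate}
\end{thm}

\begin{proof}
We use the machine from the proof of Theorem \ref{thm:fd}. Take $P$ with coefficients in $F$, and
adjoin constants $\kappa,p_1,\ldots,p_k$. Let $A$ be the quotient by the differential ideal
generated by
\begin{itemize}
\item $q_0$ and the relations of the machine, with each $q_ix_j-q_lx_j'$ replaced by
$\kappa q_ix_j-q_lx_j'$;
\item the elements $p_jx_j-q_2x_j'$ for $1\leq j\leq k$, and $r=q_2u'+(p_1+\cdots+p_k)u$.
\end{itemize}
Give the $p_j$ degree $2$, and the other generators and the derivation degree $1$. Then the
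relations are homogeneous and the components are finite-dimensional. So $A$ has a basis in which
the product and the derivation are computable over $\Q$.

Put $v_n=\cf{2;n}\in A$. The second group of relations gives $v_n'=0$. We claim that $v_n$ is
killed by a power of $\kappa$ if and only if $n\in\Omega_0$. In $A[\kappa^{-1}]$ the element
$\kappa^{-m_1-\cdots-m_k}\cf{i;\mm}$ does not change along a computation, which gives one
direction. For the other, set $\kappa=1$. Let $\psi$ be $0$ on the configurations that lead to
the state $0$, and $1$ on the others. Treat $p_j$ as the variable of an additional terminal
state, on which $\psi$ takes the value $\psi(2;\mm+\ee_j)$ at $\mm$. The linear form $\phi$ of
Lemma \ref{lem:sim}(b) kills derivatives, so $\phi(rx^{(\mm)})=0$ for all $\mm$. As for type IV,
it follows that $\phi$ vanishes on $P^*\cap[r]$. The other relations are covered by the lemma.
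If $n\notin\Omega_0$, then $\phi(v_n)=1$, so $v_n\neq0$ in $A/(\kappa-1)$. This proves the claim.

Now put
$$B=A[t,z,\eps]/(\eps^2),\qquad t'=1,\quad z'=\kappa tz,\quad\eps'=0.$$
Let $\g$ be $B$ with the bracket $ab'-a'b$. Let $\theta$ and $\theta_n$ be the products of
$N(B,0)$ and $N(B,\lambda_n)$, where $\lambda_n=\eps v_nz$. Then (a) is clear, and (b) follows
from Lemma \ref{lem:fp}. As $\Omega_0$ is not recursive, it remains to show that
$N(B,\lambda_n)\cong N(B,0)$ if and only if $v_n$ is killed by a power of $\kappa$.

Suppose that it is. On the space $v_nzF[\kappa,t]$ the derivation is $F[\kappa]$-linear, and it
is surjective modulo $\kappa$. Since $\kappa$ acts nilpotently, it is surjective. So
$\lambda_n=-c''$ for some $c\in\eps B$. The map $D(a)=ca'-c'a$ has square zero and satisfies
$$D(a)b'+aD(b)'=D(ab')-c''ab.$$
Since $\eps^2=0$, it follows that $1+D$ is an isomorphism $N(B,\lambda_n)\to N(B,0)$.

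Conversely, suppose that the algebras are isomorphic. In $N(B,0)$ we have $b\circ1=0$ for all
$b$. Moreover $1$ generates $N(B,0)$ as an ideal, because
$$b=1\circ(tb)-(1\circ b)\circ(t^2/2).$$
So $N(B,\lambda_n)$ has an element $a$ with these two properties. The first gives
$a'+\lambda_na=0$. Hence $Ba$ is an ideal of $N(B,\lambda_n)$, and by the second $a$ is a unit of
$B$. Write $a=a_0+\eps a_1$ with $a_0,a_1\in A[t,z]$. Then $a_0$ is a constant unit and
$(-a_1/a_0)'=v_nz$. Comparing coefficients of $z$, we find $b\in A[t]$ with
$$b'+\kappa tb=v_n.$$
If $b$ were nonzero in $A[\kappa^{-1}][t]$, the left side would have positive degree in $t$. So
$b$ vanishes there, and hence $v_n=0$ in $A[\kappa^{-1}]$.
\end{proof}

\end{document}
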